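\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bS}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{(-\Delta)^{\sigma/2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary order and order barriers for HJB equations]{Arbitrary order and order barriers for numerical approximations of fractional HJB equations}
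\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast fractional and second order Hamilton-Jacobi-Bellman (HJB) equations with smooth data can be solved by any numerical method. For subcritical Bellman and Isaacs equations with $C^k$ data, we construct a scheme that reaches accuracy $\eps$ in $\eps^{-N/k}$ operations, up to logarithmic factors. This is optimal and holds for every $k$, although the solutions are not smooth and nothing is assumed about the switching sets. We then prove that no such method exists for (i) supercritical equations and (ii) weakly non-degenerate equations of any order $\sigma\in(0,2]$. In both cases there is $c>0$ such that no algorithm has cost $O(\eps^{-c})$, even with finitely many controls, constant coefficient operators, and trigonometric polynomial data. These lower bounds use no unproved hypothesis. For the fractional Laplacian with controlled drift, the threshold between the two regimes is $\sigma=1$.
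\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask whether Hamilton-Jacobi-Bellman (HJB) equations with smooth data can be solved with arbitrarily high order of accuracy. We identify a large class for which they can, and two classes for which no algorithm can do it.

We work on the torus $\T^N=\R^N/\Z^N$, with equations of the form
\begin{equation}\label{hjb}
\lambda u=\max_{\alpha\in\cA}\{\cL^\alpha u+f^\alpha(x)\},
\end{equation}
where $\lambda>0$, $\cA$ is finite, and $\cL^\alpha$ generates a diffusion or a jump process. This is the dynamic programming equation for maximizing the reward
\begin{equation}\label{reward}
\E\int_0^\infty e^{-\lambda t}f^{\alpha_t}(x_t)\,dt,\qquad x_0=x,
\end{equation}
where the state $x_t$ has generator $\cL^{\alpha_t}$ at time $t$. Our model problem is
\begin{equation}\label{model}
\lambda u+\fl u=\max_{\alpha\in\cA}\{b^\alpha(x)\cdot Du+f^\alpha(x)\},\qquad\sigma\in(0,2].
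\end{equation}
It is \emph{subcritical} if $\sigma>1$, when the diffusion dominates at small scales, and \emph{supercritical} if $\sigma<1$, see e.g.\ \cite{DI}. Following Dong and Krylov \cite{DK} and Chowdhury and Jakobsen \cite{CJ}, we call \eqref{hjb} \emph{weakly non-degenerate} if at least one of its operators is non-degenerate.

Monotone schemes converge to viscosity solutions \cite{BS}, and their error analysis is well developed, both for local equations \cite{CL,Kr,DK,BJ,CS} and for nonlocal ones \cite{JKL,BCJ,CJ}. Our starting point is \cite{CJ}, where the rates for fractional equations are related precisely to the regularity of the solution. For powers of the discrete Laplacian the bound there is $h^{\max(1,\sigma)/2}$. The regularity of solutions is limited by the switching of the optimal control, however smooth the data are, and bounds of this type stop improving at a low order. There are many formally high order methods, including ENO, filtered, and $hp$ Galerkin schemes \cite{OS,BPRe,SS}. Their high order error bounds, when available, assume that the solution is smooth or piecewise smooth. This leaves open whether the low order belongs to the methods or to the problem.

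To answer this we must allow all algorithms. The known lower bounds are of two kinds. The first kind counts evaluations of data of finite smoothness \cite{CT,No}, and the exponents tend to zero as the smoothness grows. The second kind shows that solving a differential equation is hard for a complexity class \cite{Ka,KSZ,KPSZ,SBK}. These results use non-analytic data, and they exclude fast algorithms only under unproved separations such as $\mathrm{FP}\ne\#\mathrm P$. Succinctly described Markov decision problems are known to be hard for exponential time \cite{Li}, but there the description of the problem grows. We know of no earlier result that either gives arbitrary order for non-smooth solutions of HJB equations or rules it out for analytic data.

\medskip
\noindent\textbf{Our main contributions:}
\medskip

\noindent(a) A \emph{scheme of arbitrary order for subcritical equations} (Theorem \ref{thm:upper}). For $C^k$ data it satisfies
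\[
\|u-u_h\|_{L^\infty}\le Ch^k\qquad\text{at cost}\qquad Ch^{-N}|\log h|^{C}.
\]
It applies to \eqref{model} for $\sigma\in(1,2]$, to non-degenerate equations with controlled intensity for $\sigma\in(0,2]$, and to the corresponding Isaacs equations. The rate is optimal. Here it is the smoothness of the data, not of the solution, that decides the cost.
\medskip

\noindent(b) An \emph{order barrier for supercritical equations} (Theorem \ref{thm:super}). If $\sigma<1$ and $N\ge8$, there is $c>0$ such that no algorithm solves \eqref{model} at cost $O(\eps^{-c})$, even for constant drifts and trigonometric polynomials $f^\alpha$ of bounded degree. Together with (a), this shows that $\sigma=1$ is the threshold for arbitrary order in \eqref{model}.
\medskip

\noindent(c) An \emph{order barrier for a single weakly non-degenerate equation} (Theorem \ref{thm:weak}). For each $\sigma\in(0,2]$ we construct one equation \eqref{hjb} on $\T^8$, with constant coefficient operators and trigonometric polynomial data, whose solution no algorithm can evaluate at cost $O(\eps^{-c})$. The case $\sigma=2$ is a classical second order Bellman equation. Thus the algebraic cost of monotone schemes cannot be replaced by spectral efficiency, whatever method is used.
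\medskip

The scheme in (a) uses an Ewald splitting \cite{Ew} of the resolvent, and it eliminates the fine scales by a few Picard sweeps, as is done for approximate inertial manifolds \cite{DT}. The main point is that the number of sweeps is independent of $h$, so that all kinks can be resolved locally by real algebraic geometry at polylogarithmic cost. The approximation lemma needed for this is in the spirit of Yomdin \cite{Yo} and Binyamini and Novikov \cite{BN}; see \cite{KN,LMS} for related algorithms. We prove the version that we use.

For (b) and (c) we let the controller act as the prover in an interactive proof of Goldwasser, Kalai, and Rothblum \cite{GKR}, and the noise toss the coins of the verifier. Simulating counter machines \cite{Mi} by continuous dynamics is a classical idea \cite{Mo,AMP}. The difficulty here is that the operators do not depend on $x$ and the data are analytic, so the rules of the machine can be enforced only by soft penalties. We construct a smooth supersolution which shows that breaking them does not pay.

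\medskip
\noindent\textbf{Outline.} Section \ref{sec:ass} contains the assumptions and the cost model. The scheme and its error and cost bounds are given in Section \ref{sec:scheme}, and the order barriers in Section \ref{sec:barrier}. The proofs follow in Sections \ref{sec:pfup} and \ref{sec:pflow}. Section \ref{sec:rest} lists the cases that remain open.

\section{Assumptions, wellposedness, and cost}\label{sec:ass}

We write $\|\cdot\|_0$ for the supremum norm, $\|\cdot\|_k$ for the $C^k$ norm, and $A=\fl$. The letter $C$ denotes constants that may change from line to line, and $\poly(n)$ denotes a quantity bounded by $Cn^C$.

\subsection{Assumptions and wellposedness}
The positive result concerns the equation
\begin{equation}\label{sub}
\fl u+H(g(x),u,Du)=0\qquad\text{in }\T^N,
\end{equation}
where $g:\T^N\to\R^{N'}$ collects the data. We assume:
\begin{itemize}
\item[(A.1)] $H:\R^{N'}\times\R\times\R^N\to\R$ is semialgebraic over $\mathbb Q$. That is, its graph is described by finitely many polynomial inequalities with rational coefficients.
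\item[(A.2)] There are $0<\lambda\le L$ such that
\begin{gather*}
\lambda(u-u')\le H(g,u,p)-H(g,u',p)\le L(u-u')\qquad\text{for }u\ge u',\\
|H(g,u,p)-H(g',u,p')|\le L|p-p'|+L(1+|u|+|p|)|g-g'|.
\end{gather*}
\item[(A.3)] $\sigma\in(0,2]$ is rational, and $H$ is independent of $p$ if $\sigma\le1$.
\item[(A.4)] $\|g\|_k\le K$ for some integer $k\ge1$.
\end{itemize}

\begin{rem}\label{rem:ex}
(a) Consider the Isaacs equation with finite control sets
\[
\min_\beta\max_\alpha\{-a^{\alpha\beta}(x)\fl u+b^{\alpha\beta}(x)\cdot Du-c^{\alpha\beta}(x)u+f^{\alpha\beta}(x)\}=0.
\]
Suppose the coefficients are $C^k$, that $a^{\alpha\beta},c^{\alpha\beta}>0$, and that $b^{\alpha\beta}=0$ if $\sigma\le1$. Dividing each entry by $a^{\alpha\beta}$ does not change the sign of the left hand side. We obtain \eqref{sub}, with $g$ the list of quotients and $H$ truncated outside the range of $g$. This covers \eqref{model} for $\sigma>1$, and the equation of \cite[Section 4]{CJ} with finitely many positive intensities.

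(b) Infinite control sets are allowed when $H$ is semialgebraic, as for $H=\lambda u+|p|-g$.

(c) Solutions are not smooth in general. The solution of $u+\fl u=\max\{\sin2\pi x_1,-\sin2\pi x_1\}$ is not in $H^{\sigma+3/2}$, as its Fourier series shows.
\end{rem}

Equation \eqref{sub} has a unique continuous viscosity solution, see \cite{JK,BI}. The same holds for \eqref{hjb} when the $f^\alpha$ are smooth and the $\cL^\alpha$ have constant coefficients, which is the setting of the negative results. We regard functions on $\T^N$ as periodic functions on $\R^N$, and we use two standard facts.

\begin{prop}\label{prop:std}
Let $u$ solve \eqref{hjb} with smooth $f^\alpha$ and constant coefficient operators.
\begin{itemize}
\item[(a)] $u(x)$ is at least the reward \eqref{reward} of any adapted control.
\item[(b)] Let $\Psi\in C_b^2(\R^N)$ and $\mathcal O\subset\R^N$, with $\mathcal O$ bounded except possibly in coordinates in which $\Psi$ is periodic. If $u\le\Psi$ outside $\mathcal O$, and $\cL^\alpha\Psi+f^\alpha\le\lambda\Psi$ in $\mathcal O$ for all $\alpha$, then $u\le\Psi$.
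\end{itemize}
\end{prop}

\begin{proof}
(a) A mollification of $u$ is a classical supersolution of each linear equation with mollified data. Apply It\^o's formula and pass to the limit. (b) Otherwise $u-\Psi$ has a positive global maximum at a point of $\mathcal O$. Testing with $\Psi$ gives $\lambda u\le\lambda\Psi$ there, a contradiction.
\end{proof}

\subsection{Algorithms and cost}
Algorithms are deterministic, and their \emph{cost} is the number of bit operations on a random access machine. An algorithm may request values of the data at dyadic points to any number of binary digits. It \emph{solves} an equation if, given $\eps=2^{-n}$ and a point $x$ with $n$ binary digits, it returns $u(x)$ with error at most $\eps$. A method with error $h^k$ and cost $h^{-N}$ has cost $\eps^{-N/k}$. Hence methods of every order exist exactly when the exponent of $1/\eps$ can be made arbitrarily small.

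The lower bounds hold in every model that Turing machines simulate with polynomial overhead. This includes floating point arithmetic with $\poly(n)$ digits.

\section{A scheme of arbitrary order for subcritical equations}\label{sec:scheme}

We assume (A.1)--(A.4) throughout this section. Constants may depend on $N,\sigma,H,k,K$.

\subsection{A fixed point formulation}
Let $\bD u=(u,Du)$ and $\sigma_0=\sigma-1$ if $\sigma>1$. Let $\bD u=u$ and $\sigma_0=\sigma$ if $\sigma\le1$. For an integer $\Lambda\ge L$ we define
\[
G=(\Lambda+A)^{-1},\qquad\bG=\bD G,\qquad\Phi(g,\bD u)=\Lambda u-H(g,u,Du).
\]
In terms of $F=(\Lambda+A)u$, equation \eqref{sub} reads $F=\cT F:=\Phi(g,\bG F)$.

\begin{lem}\label{lem:contr}
There are integers $\Lambda\ge L$ and $J\ge1$ such that $\cT$ is Lipschitz on $L^\infty(\T^N)$ and $\cT^J$ has Lipschitz constant at most $\frac14$. The fixed point $F_*$ of $\cT$ satisfies $\|F_*\|_0\le C$, and $u=GF_*$.
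\end{lem}

\subsection{Splitting of the resolvent}
Fix this $\Lambda$, and let
\[
\eps=2^{-n},\qquad h=2^{-\lceil n/k\rceil},\qquad M=1/h,
\]
so that $\eps\asymp h^k$. The norm of a convolution operator is the $L^1$ norm of its kernel. A \emph{piecewise polynomial} is given by a finite partition of its domain into semialgebraic sets, with a polynomial on each set, all with rational coefficients.

\begin{lem}\label{lem:split}
For large $n$ there are convolution operators $\bS$ and $\bK$ such that:
\begin{itemize}
\item[(i)] $\|\bG-\bS-\bK\|\le\eps$ and $\|\bK\|\le C(nh)^{\sigma_0}$.
\item[(ii)] The symbol of $\bS$ vanishes unless $|\xi|_\infty<M/2$. Each of its values can be computed to $n'$ digits at cost $\poly(n+n')$.
\item[(iii)] The kernel of $\bK$ is a piecewise polynomial supported in $|y|_\infty\le2n^2h$. It can be computed at cost $\poly(n)$.
\end{itemize}
\end{lem}

\subsection{The scheme and its convergence}
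Divide $\T^N$ into cubes of side $h$. On each cube, let $g_h$ be a tensor product interpolant of degree $k-1$ to $n$-digit values of $g$ at dyadic nodes, so that $\|g-g_h\|_0\le C\eps$. The unknown of the scheme is a vector valued trigonometric polynomial $v$ with frequencies $|\xi|_\infty<M/2$. The fine scales are recovered from $v$ by the local sweeps
\begin{equation}\label{sweep}
F_0[v]=0,\qquad F_{l+1}[v]=\Phi\big(g_h,v+\bK F_l[v]\big),\qquad0\le l<\ell:=1+\lceil2k/\sigma_0\rceil.
\end{equation}
Note that $\ell$ does not depend on $h$. Starting from $v^0=0$, we compute such polynomials $v^j$ with
\begin{equation}\label{outer}
\|v^{j+1}-\bS F_\ell[v^j]\|_0\le\eps.
\end{equation}
The approximation of $\bD u$ is $U_h=v^{j+1}+\bK F_\ell[v^j]$ with $j=Jn$, and $u_h$ is its first component.

\begin{thm}[Subcritical equations]\label{thm:upper}
Assume (A.1)--(A.4). There is $C$, independent of $g$ and $h$, such that for small $h$:
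\begin{itemize}
\item[(a)] $\|\bD u-U_h\|_0\le Ch^k$.
\item[(b)] The scheme can be executed with $Ch^{-N}$ values of $g$ and at cost $Ch^{-N}n^C$. Afterwards $U_h$ can be evaluated within $\eps$, at any point with $O(n)$ binary digits, at cost $Cn^C$.
\end{itemize}
In particular, \eqref{sub} can be solved at cost $C\eps^{-N/k}|\log\eps|^C$.
\end{thm}

The exponent cannot be improved, by the classical bump argument \cite{No}.

\begin{prop}\label{prop:opt}
An algorithm that solves $u+\fl u=g$ for all $\|g\|_k\le1$ needs at least $c\eps^{-N/k}$ values of $g$ in the worst case, for some $c>0$.
\end{prop}

\begin{proof}
Suppose it uses at most $m\ge1$ values when $g=0$. Divide the torus into between $2m$ and $Cm$ equal cubes, and put a bump in each cube with no sample point in its interior. This gives $g\ge0$ that vanishes at the sample points, with $\|g\|_k\le1$ and $\int g\ge cm^{-k/N}$. The kernel of $(1+A)^{-1}$ on $\T^N$ has a positive lower bound, so $u\ge cm^{-k/N}$ everywhere. The algorithm cannot distinguish $g$ from $0$.
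\end{proof}

\begin{rem}
(a) The switching sets may be singular or degenerate, and the constants do not depend on them. When $\sigma>1$ the gradient, which determines the optimal feedback, is computed with the same order.

(b) The exponent of the logarithm grows quickly with $k$ and $N$. The theorem determines the attainable order. We do not claim that the scheme is practical in this form.
\end{rem}

\section{Order barriers for all numerical methods}\label{sec:barrier}

The first result shows that the restriction on the drift in (A.3) cannot be removed when $\sigma<1$.

\begin{thm}[Supercritical equations]\label{thm:super}
Let $\sigma\in(0,1)$ be rational and $N\ge8$. There are $\lambda,K,c>0$, an integer $d_0$, and a finite set $\cA$ with the following property. No algorithm solves \eqref{model} at cost $O(\eps^{-c})$, uniformly over all constant vectors $b^\alpha$ with $|b^\alpha|\le K$ and all trigonometric polynomials $f^\alpha$ of degree at most $d_0$ with coefficients bounded by $1$.
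\end{thm}

These data form a bounded set in every $C^k$, so no method has order greater than $N/c$. For weakly non-degenerate problems a single equation suffices, and there is no restriction on $\sigma$.

\begin{thm}[Weakly non-degenerate equations]\label{thm:weak}
Let $\sigma\in(0,2]$. There are $c>0$ and an equation \eqref{hjb} on $\T^8$ such that:
\begin{itemize}
\item[(a)] $\cA$ is finite, $\lambda$ is an integer, and the $f^\alpha$ are trigonometric polynomials with rational coefficients.
\item[(b)] One of the operators is $-\fl$. The others have the form $b^\alpha\cdot D-a^\alpha(-\partial_8^2)^{\sigma/2}$ with $b^\alpha\in\Z^8$ and $a^\alpha\in\{0,1\}$.
\item[(c)] No algorithm solves this equation at cost $O(\eps^{-c})$.
\end{itemize}
\end{thm}

\begin{rem}
(a) The algorithm in Theorem \ref{thm:weak} may be designed for this one equation, and it need not be monotone, local, or based on a mesh. For each fixed control, the solution of the linear equation is a trigonometric polynomial. The difficulty comes entirely from the maximum.

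(b) Monotone schemes converge at algebraic rates for equations of these types \cite{Kr,BJ,JKL,CJ}, so the true cost is algebraic in $1/\eps$. Our exponent $c$ is small, and we have not tried to estimate it.
\end{rem}

\section{Proofs of the error and cost bounds}\label{sec:pfup}

\subsection{The proof of Lemma \ref{lem:contr}}
Let $\tau=1/\Lambda$ and $P=(1+\tau A)^{-1}=\Lambda G$. For $F,F'\in L^\infty$ put
\[
z^j=\tau(\cT^jF-\cT^jF'),\qquad e^j=Pz^{j-1},
\]
and normalize $\|z^0\|_0=1$. By (A.2), $z^j=e^j+\tau\zeta^j$ for $j\ge1$, where
\begin{equation}\label{zj}
|\zeta^j|\le L(|e^j|+|De^j|),\qquad|z^j|\le(1-\lambda\tau)|e^j|+\tau L|De^j|.
\end{equation}
If $\sigma\le1$ the gradient terms are absent, and $\cT$ is itself a contraction.

Let $\sigma>1$, $\gamma=1/\sigma$, and $\theta=(1-\gamma)/2$. Fix an integer $T$ with $e^{-\lambda T}\le\frac18$, and set $J=T\Lambda$. The constants in the rest of the argument do not depend on $\Lambda$. As operators from $L^\infty$ to $C^1$,
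\[
\|e^{-tA}\|\le C(1+t^{-\gamma}),\qquad\|e^{-(t+s)A}-e^{-tA}\|\le C(1+t^{-\gamma})(s/t)^\theta.
\]
Now $P^j$ is the average of $e^{-tA}$ over the Gamma distribution with shape $j$ and scale $\tau$. Since $\gamma+\theta<1$, it follows that
\[
\|P^j\|\le C(j\tau)^{-\gamma},\qquad\|P^{j+1}-P^j\|\le C\tau^\theta(j\tau)^{-\gamma-\theta},\qquad1\le j\le J.
\]
We have $e^j=P^jz^0+\tau\sum_{i=1}^{j-1}P^{j-i}\zeta^i$. The weakly singular discrete Gronwall inequality \cite[Lemma 7.1]{EL} gives $\|e^j\|_1\le C(j\tau)^{-\gamma}$. Inserting this into
\[
e^{j+1}-e^j=(P^{j+1}-P^j)z^0+\tau P\zeta^j+\tau\sum_{i=1}^{j-1}(P^{j+1-i}-P^{j-i})\zeta^i,
\]
we find $\|e^{j+1}-e^j\|_1\le C\tau^\theta(j\tau)^{-\gamma-\theta}$.

Next we apply the maximum principle to $(1+\tau A)e^{j+1}=z^j$. This is justified by mollification, since $e^{j+1}\in C^1$ and the upper bound for $|z^j|$ in \eqref{zj} is continuous. At an extremum $De^{j+1}=0$, so $|De^j|\le\|e^{j+1}-e^j\|_1$ there. Hence
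\[
\|e^{j+1}\|_0\le(1-\lambda\tau)\|e^j\|_0+\tau L\|e^{j+1}-e^j\|_1.
\]
We iterate this from $\|e^1\|_0\le1$ and use \eqref{zj} once more, to get
\[
\|z^J\|_0\le(1-\lambda\tau)^{J-1}+C\tau^\theta\le\tfrac14\qquad\text{for $\Lambda$ large.}
\]

In both cases $\cT$ is Lipschitz and $\|\cT0\|_0\le C$, so it has a unique fixed point, bounded by $C$. The function $\bG F_*$ is continuous, and hence so is $F_*$. By mollification, $GF_*$ is a viscosity solution of $(\Lambda+A)u=F_*$. Since it is $C^1$ when $\sigma>1$, it solves \eqref{sub}.\hfill$\square$

\subsection{The proof of Lemma \ref{lem:split}}
Let
\[
\mu(t)=\sum_{j\ge0}\frac{(-\Lambda)^jt^{(j+1)\sigma/2-1}}{\Gamma((j+1)\sigma/2)},\qquad\text{so that}\qquad|\mu(t)|\le Ct^{\sigma/2-1}e^{Ct}.
\]
Termwise integration gives $\int_0^\infty e^{-t\varrho}\mu(t)\,dt=(\Lambda+\varrho^{\sigma/2})^{-1}$ for large $\varrho$. Let $t_0$ be the power of $4$ with $n^2h^2\le t_0<4n^2h^2$, and set
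\[
\bK_0=\int_0^{t_0}\mu(t)\,\bD e^{t\Delta}\,dt.
\]
Then $\|\bK_0\|\le Ct_0^{\sigma_0/2}$. For large $|\xi|$, the symbol of $\bG-\bK_0$ is bounded by $C|\xi|e^{-2\pi^2t_0|\xi|^2}$. Let $\bS$ be the restriction of this operator to $|\xi|_\infty<M/2$. The discarded symbols sum to at most $CM^{N+1}e^{-n^2}\le\eps/2$. The retained ones have $t_0|\xi|^2\le Cn^2$, and they are computed by expanding $\mu$ and the exponential in their series. This gives (ii).

To define $\bK$, put $t_i=4^{-i}t_0$. We discard the intervals $[t_{i+1},t_i]$ with $i>Cn$, at an error of $\eps/8$. On each remaining interval we truncate the Gaussian kernel to $|y|_\infty\le n\sqrt{t_i}$, with total error $O(e^{-n^2/8})$. On this cube $|y|^2/4t\le Nn^2$. We may therefore replace the exponential and $\mu$ by $\poly(n)$ terms of their series, with total error $\eps/8$. Integration in $t$ then gives a polynomial in $y$. Its coefficients involve rational powers of $2$ and $\pi$, the number $\log2$, and values of $\Gamma$ at rational points. They can be rounded to $\poly(n)$ digits at cost $\poly(n)$. The sum over $i$ is the kernel of $\bK$, and (i) and (iii) follow.\hfill$\square$

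\subsection{Intermezzo on piecewise polynomials}
Semialgebraic sets are given by formulas with rational coefficients, and semialgebraic functions by their graphs. The \emph{size} of an object is its length in bits, with polynomials written out in full. In a bounded number of variables, the following tasks take time polynomial in the size of the input \cite[Chapters 8--14]{BPR}:
\begin{itemize}
\item eliminating quantifiers;
\item listing the sign conditions realized by a finite family of polynomials;
\item computing squarefree parts and resultants, and approximating real roots.
\end{itemize}
In particular, lists of piecewise polynomials have common refinements and sums computable in polynomial time. So is the graph of a fixed semialgebraic function applied to piecewise polynomials. Below, the dimension $d$ is fixed, and $\poly$ means polynomial in $n$ and the size of the input.

\begin{lem}\label{lem:graphs}
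A semialgebraic set $\Theta\subset[0,1]^{d-1}\times[0,1]$ with finite fibres over the first factor can be split in polynomial time into disjoint graphs of semialgebraic functions $\theta_\nu$, defined on subsets of $[0,1]^{d-1}$.
\end{lem}

\begin{proof}
Add to the polynomials describing $\Theta$ all their derivatives in the last variable, and list the sign conditions. By Thom's lemma \cite{BPR}, each fibre of a sign condition is empty, a point, or an interval. For the sign conditions contained in $\Theta$, intervals are excluded.
\end{proof}

\begin{lem}\label{lem:approx}
Given $n$ and a semialgebraic $F:[0,1]^d\to[-1,1]$, one can compute in time $\poly$ a piecewise polynomial $\tilde F$ with $|\tilde F|\le1$ and $\|F-\tilde F\|_{L^1}\le2^{-n}$.
\end{lem}

\begin{proof}
We use induction on $d$. For $d=0$, $F$ is an algebraic number. Let $d\ge1$ and write $x=(x',y)$.
\smallskip

\noindent1) \emph{The singularities.} Let $p_i(x,z)$ be the nonconstant polynomials describing the graph, and let $P$ be the squarefree part of their product, with integer coefficients. The graph has empty interior, so $P$ vanishes on it, and hence $P$ depends on $z$. The resultant $R(x)$ of $P$ and $\partial_zP$ is not identically zero. It factors as $R=aR_1$, where $a(x)$ is the leading coefficient of $P$ in $z$ and $R_1$ is a polynomial. Let $R_0(x')$ be the leading coefficient of $R$ in $y$, and let $D\ge1$ bound the degree of $R$.

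Let $\Theta(x')$ consist of $0$, $1$, and, if $R_0(x')\ne0$, those real parts of complex roots of $R(x',\cdot)$ that lie in $[0,1]$. Split $\Theta$ into graphs $\theta_\nu$ by Lemma \ref{lem:graphs}, and extend each $\theta_\nu$ by $0$. For $\delta=2^{-q}$, call $x$ \emph{good} if
\[
|R_0(x')|\ge\delta^{dD}\qquad\text{and}\qquad\dist(y,\Theta(x'))\ge\delta.
\]
The other points have measure $O(D\delta)$. For the first condition this follows by factoring $R_0$ in one variable at a time and removing $\delta$-neighbourhoods of the roots. Choose $q\le\poly$ so that this measure is at most $2^{-n-2}$.
\smallskip

\noindent2) \emph{Analytic continuation.} For good $x$ there is a triple $(\nu,i,j)$, with $1\le j\le q$ and $|i|\le16$, such that
\[
2^{-j}\le\dist(y,\Theta(x'))=|y-\theta_\nu(x')|<2^{1-j},\qquad|y-c|\le\rho,
\]
where $\rho=2^{-j}/16$ and $c=\theta_\nu(x')+2i\rho$. Choosing the first such triple partitions the good set into semialgebraic pieces, computable in time $\poly$.

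All complex roots of $R(x',\cdot)$ are at distance at least $16\rho$ from $y$. On the disc $|\zeta-c|\le14\rho$ we therefore have $|R(x',\zeta)|\ge\delta^{dD}\rho^D$, and so $|a(x',\zeta)|\ge2^{-\poly}$. The roots $z$ of $P(x',\zeta,z)$ are then simple. They form holomorphic branches on the disc, bounded by some $B=2^{\poly}$.

The branch through $F(x',y)$ is real on $I=[c-\rho,c+\rho]\subset[0,1]$. At a simple root exactly one irreducible factor of $P$ vanishes, and by connectedness it is the same factor along the branch. So every $p_i$ has constant sign on the branch over $I$. Hence the branch coincides with $F(x',\cdot)$ on $I$.
\smallskip

\noindent3) \emph{Interpolation.} By Hermite's formula, interpolation of $F(x',\cdot)$ at $m$ equally spaced points of $I$ has error at most $2B(2/13)^m$. This is below $2^{-n-2}$ for some $m\le\poly$. The interpolant has the form
\[
\sum_{l=1}^mF\big(x',\theta_\nu(x')+c_{ijl}\big)\,L_{ijl}\big(y-\theta_\nu(x')\big).
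\]
Here the $c_{ijl}$ are rational, and the $L_{ijl}$ are rational polynomials with $C^1([-1,1])$ norm at most $2^{\poly}$. The functions $\theta_\nu(x')$ and $F(x',\theta_\nu(x')+c_{ijl})$, the latter extended by $0$, are semialgebraic in $d-1$ variables and have size $\poly$.

By induction we replace these polynomially many functions by piecewise polynomials, with values in $[0,1]$ and $[-1,1]$ respectively. If their $L^1$ errors are $2^{-n'}$ with $n'\le\poly$ large enough, the total change in $L^1$ is at most $2^{-n-2}$. Finally, put $\tilde F=0$ at the points that are not good, and truncate to $[-1,1]$.
\end{proof}

By scaling, the lemma also applies on other rational cubes and to functions bounded by $2^{\poly}$.

\begin{lem}\label{lem:int}
Given $n$ and a piecewise polynomial $f$ on $[0,1]^{d+1}$, one can compute in time $\poly$ a piecewise polynomial within $2^{-n}$ of $\int_0^1f(\cdot,y)\,dy$ in $L^1([0,1]^d)$.
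\end{lem}

\begin{proof}
By linearity we may take $f=p1_E$ with $E$ semialgebraic. Let $\partial_y\hat p=p$. The boundary points of the fibres of $E$ form a set with finite fibres, which Lemma \ref{lem:graphs} splits into graphs $\theta_\nu$. Then
\[
\int_0^1f(x,y)\,dy=\sum_\nu\hat p(x,\theta_\nu(x))\big[1_E(x,\theta_\nu(x)-)-1_E(x,\theta_\nu(x)+)\big],
\]
where undefined terms are zero. Each term is semialgebraic, has size $\poly$, and is bounded by $2^{\poly}$. Apply Lemma \ref{lem:approx} to each term and add.
\end{proof}

\subsection{The proof of Theorem \ref{thm:upper}}
(a) Let $\eta$ be $\|\bK\|$ times the Lipschitz constant of $\Phi$ in its second argument. For large $n$ we have $\eta\le2^{-n\sigma_0/(2k)}$, and hence
\[
\|F_\ell[v]-F_{\ell-1}[v]\|_0\le\eta^{\ell-1}\|F_1[v]\|_0\le C\eps(1+\|v\|_0).
\]
Put $F^j=F_\ell[v^j]$ and $d_j=\|F^j-F_*\|_0$. Then $F^{j+1}=\Phi(g_h,v^{j+1}+\bK F_{\ell-1}[v^{j+1}])$. By \eqref{outer}, Lemma \ref{lem:split}(i), and $\|\bS\|\le C$, the second argument differs from $\bG F^j+\bK(F^{j+1}-F^j)$ by at most $C\eps(1+\|F^j\|_0)$. With (A.2) this gives
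\[
\|F^{j+1}-\cT F^j\|_0\le C(\eta+\eps)(d_j+d_{j+1})+C\eps.
\]
Since $\cT$ is Lipschitz and $\eta+\eps\to0$, we first obtain $d_{j+1}\le C(d_j+\eps)$. Comparing $J$ steps of the scheme with $\cT^J$, we then obtain
\[
d_{j+J}\le\tfrac14d_j+C(\eta+\eps)d_j+C\eps\le\tfrac12d_j+C\eps.
\]
As $d_0\le C$, all $F^j$ and $v^j$ are bounded by $C$, and $d_{Jn}\le C\eps$. Therefore $\|U_h-\bG F_*\|_0\le C\eps$.
\smallskip

\noindent(b) There are $O(n)$ steps \eqref{outer}, so it suffices to bound the cost of one step. We work with $n'\le\poly(n)$ digits, where $n'$ is chosen below.

First we replace $v$ on each cube by its Taylor polynomial of degree $O(n')$, with error $2^{-n'}$. Each Taylor coefficient is obtained on all cubes at once by a fast Fourier transform. This costs $M^N\poly(n)$.

Next we approximate each $F_l[v]$ by a function $\tilde F_l$ that is a piecewise polynomial on each cube. On a given cube, $\bK\tilde F_l$ involves only $O(n^{2N})$ neighbouring cubes, and it is the integral over $N$ variables of a piecewise polynomial in $2N$ variables. We apply Lemma \ref{lem:int} $N$ times, compose with $\Phi$, and apply Lemma \ref{lem:approx}. Since $\Phi$ is Lipschitz in its second argument and $\|\bK\|\le1$, we can ensure
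\[
\|\tilde F_l-F_l[v]\|_{L^1(\T^N)}\le C2^{-n'},\qquad l\le\ell.
\]
Each sweep applies a polynomial time algorithm to $\poly(n)$ outputs of the previous sweep. The number of sweeps is fixed, so the cost per cube is $\poly(n)$.

Finally we need the Fourier coefficients of $\tilde F_\ell$ for $|\xi|_\infty<M/2$. On the cube with corner $x_\nu$, expand $e^{-2\pi i\xi\cdot(x-x_\nu)}$ in powers $((x-x_\nu)/h)^\beta$ with $|\beta|=O(n')$. The moments of $\tilde F_\ell$ against these powers are computed by Lemma \ref{lem:int}, and one fast Fourier transform for each $\beta$ sums over the cubes. We multiply by the symbol of $\bS$ and round. The error in the supremum norm is at most $CM^N2^{-n'}$, so \eqref{outer} holds for a suitable $n'$. The rounding prevents sizes from growing between steps.

To evaluate $U_h(x)$, we add the Taylor polynomial of $v^{j+1}$ at $x$ to the integral $\bK\tilde F_\ell(x)$, computed by Lemma \ref{lem:int}. The kernel of $\bK$ is bounded by $2^{\poly(n)}$, so the error is below $\eps$ for a suitable $n'$. Replacing $n$ by $n+C$ gives the last assertion of the theorem.\hfill$\square$

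\section{Proofs of the order barriers}\label{sec:pflow}

We first encode a hard computation in a control problem with exact constraints. We then embed this problem in the two kinds of equation. Throughout, $\kappa=2^{-8}$.

\subsection{A counter program}
A \emph{program} is a finite directed graph acting on counters $y\in\Z^3$. Each edge $e$ carries an increment $\eta_e\in\Z^3$ and a set of tests $J_e\subset\{1,2,3\}$, with $\eta_e=0$ if $J_e\neq\emptyset$. The edge is admissible if $y_j=0$ for all $j\in J_e$, and traversing it changes $y$ to $y+\eta_e$.

At a \emph{choice} vertex, a player selects an admissible outgoing edge, and loses if there is none. A \emph{coin} vertex has two outgoing edges without tests or increments, and a fair coin selects one. The player wins by reaching a terminal vertex $q_*$ with $y=0$. Let $V(q,y)$ be the supremum of the winning probability from $(q,y)$. Then $V(q_*,0)=1$ and
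\begin{equation}\label{V}
V(q,y)\ge V(q',y+\eta_e),\qquad V(c,y)=\tfrac12\big(V(c^+,y)+V(c^-,y)\big),
\end{equation}
for an admissible edge $e=(q,q')$ from a choice vertex, and for a coin vertex $c$ with successors $c^\pm$.

We use two results from complexity theory.
\begin{itemize}
\item \emph{Time hierarchy} \cite{HS}. There is a set $\mathscr E$ of binary words that can be decided at cost $2^{O(n)}$, but not at cost $O(2^n)$, where $n$ is the length of the word.
\item \emph{Public-coin proofs} \cite{GKR}. Every language decidable in polynomial time has a public-coin interactive proof whose verifier runs in polynomial time and logarithmic space. Words in the language are accepted with probability $1$ for some prover. Other words are accepted with probability at most $\frac12$ for every prover.
\end{itemize}

\begin{lem}\label{lem:prog}
There are a program with a vertex $q_0$, an integer $C_0$, and a polynomial time map from words $\omega$ of length $n$ to $y_\omega\in\Z^3$, with $|y_\omega|\le2^{C_0n}$, such that:
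\begin{itemize}
\item[(a)] If $\omega\in\mathscr E$, some strategy wins from $(q_0,y_\omega)$ within $2^{C_0n}$ steps, whatever the coins show.
\item[(b)] If $\omega\notin\mathscr E$, then $V(q_0,y_\omega)\le\kappa/4$.
\end{itemize}
The underlying undirected graph is simple and has degrees at most three.
\end{lem}

\begin{proof}
Pad each word with $2^n$ blanks. The padded language is decidable in polynomial time. Take its verifier and repeat the protocol ten times. Storing the position of the input head in binary, we simulate it by a one-tape machine with input $\omega$ that uses $O(n)$ cells and $2^{O(n)}$ steps. The bits sent by the prover become choices, and the public coins become coin tosses.

Let the tape symbols be $0,\dots,B-1$, with $0$ the blank. The vertex records the state and the scanned symbol. The two halves of the tape are the base $B$ digits of $y_1$ and $y_2$, and $y_3=0$. A move of the head pushes a digit on one half and pops a digit from the other.

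To push $d$ on $y_1$, the player repeats the increment $(-1,0,B)$ and leaves through the test $y_1=0$, then repeats $(1,0,-1)$ and leaves through the test $y_3=0$, and finally adds $d$. To pop, the player guesses $d\in\{0,\dots,B-1\}$ and subtracts it, repeats $(-B,0,1)$ and leaves through $y_1=0$, and then transfers $y_3$ back as before. The counter $y_2$ is treated in the same way.

After a wrong guess or too many repetitions, the next test can never be passed. So a player can win only by simulating the machine faithfully, which takes $2^{O(n)}$ steps per move. When the machine accepts, the player may decrease $y_1$ and $y_2$ and go to $q_*$. This proves (a) and (b). Inserting edges without tests or increments makes the graph simple with degrees at most three.
\end{proof}

\subsection{A constrained control problem}
Write $\xi=(W,Y,Z)\in\R^3\times\R^3\times\R$. Let $X_t$ be the symmetric stable process with generator $\cJ=-(-\partial_Z^2)^{\sigma/2}$, where $\sigma\in(0,2]$. For a word of length $n$, put $r=2^{-3C_0n}$. The point $W/r$ will represent the vertex, $Y/r$ the counters, and the sign of $Z$ the coin.

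Replace the two edges leaving each coin vertex $c$ by
\[
c\to c_0,\qquad c_0\to c_\pm,\qquad c_\pm\to c^\pm,
\]
where $c_0,c_+,c_-$ are new vertices and the new edges have no increments or counter tests. We call $c\to c_0$ a \emph{noise edge}. All edges except $c\to c_0$ and $c_0\to c_\pm$ receive the additional test $Z=0$. Place the vertices at distinct points $v_q=(j,j^2,j^3)$ with $j\in\Z$. No four of these points are coplanar.

We define a finite set $\cA_1$ of controls. Each has an operator $\cL^\alpha=b^\alpha\cdot D+a^\alpha\cJ$ and a list of linear forms $\ell_{\alpha,i}(r,\xi)$ with integer coefficients.
\begin{itemize}
\item Each edge $e=(q,q')$ is a control with $b^e=(v_{q'}-v_q,\eta_e,0)$. We set $a^e=1$ for noise edges and $a^e=0$ otherwise. The forms are the components of $(W-rv_q)\times(v_{q'}-v_q)$ and the tested variables $Y_j$ and $Z$.
\item Each vertex $c_\pm$ has a \emph{slide}, with operator $\mp\partial_Z$. The forms are the components of $W-rv_{c_\pm}$.
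\end{itemize}
For an additional symbol $*$, the forms are the components of $W-rv_{q_*}$ and of $Y$. Note that every form is either $Z$ or independent of $Z$. Put
\[
Q_\alpha=\sum_i\ell_{\alpha,i}(r,\cdot)^2,\qquad\mathcal Z_\alpha=\{Q_\alpha=0\},\qquad\xi_\omega=(rv_{q_0},ry_\omega,0).
\]
Then $|\xi_\omega|\le Cr^{2/3}$.

\begin{prop}\label{prop:core}
There are constants $C_1\ge1$ and $m\ge1$ such that the following hold for large $n$.
\begin{itemize}
\item[(a)] If $\omega\in\mathscr E$, there is an adapted, piecewise constant control in $\cA_1$ that steers $\xi_\omega$ to $\mathcal Z_*$ with $\xi_t\in\mathcal Z_{\alpha_t}$ at all times. Its duration $\tau$ satisfies $\E\min(\tau,1)\le C_1r^{1/6}$.
\item[(b)] If $\omega\notin\mathscr E$, there is $\phi:\R^7\to[0,4]$ with $\|\phi\|_2\le r^{-m}$ and $\phi(\xi_\omega)\le\kappa$, such that on all of $\R^7$,
\[
\cL^\alpha\phi\le C_1+r^{-m}Q_\alpha\quad\text{for }\alpha\in\cA_1,\qquad\phi\ge1-r^{-m}Q_*.
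\]
\end{itemize}
\end{prop}

\begin{proof}
(a) Follow the winning strategy, using each edge for time $r$. After a noise edge, $Z$ is a copy of $X_r$. Go to $c_+$ if $Z\ge0$ and to $c_-$ otherwise, slide for time $|Z|$, and continue to $c^\pm$. The program makes at most $r^{-1/3}$ steps, and $\E\min(|X_r|,1)\le\E|X_r|^{\sigma/2}\le Cr^{1/2}$. This gives the bound on $\tau$.
\smallskip

\noindent(b) We use the variables $w=W/r$, $y=Y/r$, and $Z$. Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$, and let $\delta=r^{1+1/\sigma}$.
\smallskip

\noindent1) \emph{Functions at the vertices.} Let $0\le\beta\le1$ be smooth and supported in $(-\frac12,\frac12)^3$, with $\beta(0)=1$. Put $\bar V(q,y)=\sum_{y'\in\Z^3}V(q,y')\beta(y-y')$. Then \eqref{V} holds for $\bar V$ and real $y$, because $y_j=0$ and $\beta(y-y')\ne0$ force $y'_j=0$.

At choice vertices and at $q_*$, let $\phi_q(y,Z)=\bar V(q,y)$. For a coin vertex $c$, let
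\begin{gather*}
\phi_{c_\pm}=\bar V(c^\pm,y)\,\theta(1\pm Z/\delta),\qquad F_c=\phi_{c_+}+\phi_{c_-},\\
\phi_{c_0}=e^{r\delta^2\cJ}F_c,\qquad\phi_c=e^{(r+r\delta^2)\cJ}F_c.
\end{gather*}
All these functions take values in $[0,2]$. Since $\|\cJ F_c\|_0\le C\delta^{-2}$, we have $|\phi_{c_0}-F_c|\le Cr$. For $s\ge r$, the density of $X_s$ is symmetric and at most $Cr^{-1/\sigma}$. Hence $\E\theta(1\pm X_s/\delta)\le\frac12+Cr$, and so $\phi_c(y,0)\le\bar V(c,y)+Cr$. It follows that for every edge $e=(q,q')$ other than a noise edge,
\begin{equation}\label{edge}
\phi_{q'}(y+\eta_e,Z)\le\phi_q(y,Z)+Cr\qquad\text{whenever $(y,Z)$ passes the tests of $e$.}
\end{equation}
For the slides we have $\mp\partial_Z\phi_{c_\pm}\le0$.
\smallskip

\noindent2) \emph{Functions on the lines.} Parametrize the whole line $\mathsf L_e$ through $v_q$ and $v_{q'}$ by $w=v_q+t(v_{q'}-v_q)$, $t\in\R$. On $\mathsf L_e\times\R^4$,
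\[
\cL^e=r^{-1}(\partial_t+\eta_e\cdot D_y)+a^e\cJ.
\]
If $e$ is not a noise edge, let
\[
\phi_e(t,y,Z)=(1-\theta(t))\,\phi_q(y-t\eta_e,Z)+\theta(t)\,\phi_{q'}(y+(1-t)\eta_e,Z).
\]
By \eqref{edge}, $\cL^e\phi_e\le C$ on $\mathcal Z_e$. Here we use that edges with counter tests have $\eta_e=0$. For a noise edge $c\to c_0$, let
\[
\phi_e(t,\cdot)=\big(1-\theta(2(t-1)/\delta^2)\big)\,e^{r(1-t+\delta^2)\cJ}F_c,
\]
understood as $0$ for $t\ge1+\delta^2/2$. The second factor is nonnegative and annihilated by $\cL^e$, and the first is nonincreasing. Hence $\cL^e\phi_e\le0$.

In both cases $0\le\phi_e\le2$, $\phi_e(0,\cdot)=\phi_q$, and $\phi_e(1,\cdot)=\phi_{q'}$. All derivatives up to order five are bounded by a fixed power of $1/r$.
\smallskip

\noindent3) \emph{Gluing.} Let $\phi^0=\sum_q\beta_q(w)\phi_q(y,Z)$, where $\beta_q$ is a fixed bump equal to $1$ at $v_q$ and $0$ at the other vertices. The difference $\phi_e-\phi^0|_{\mathsf L_e}$ vanishes at $t=0$ and $t=1$, so it equals $t(1-t)S_e(t,y,Z)$ with $S_e$ smooth. The derivatives of $S_e$ up to order three are at most $r^{-C}(1+t^2)^{-1}$.

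Since the degrees are at most three and no four vertices are coplanar, there is an affine function $l_e(w)$ equal to $1$ at $v_{q'}$ and equal to $0$ at $v_q$ and at the other neighbours of $q$. Define $l_e'$ in the same way with $q$ and $q'$ exchanged. On $\mathsf L_e$ we have $l_e=t$ and $l'_e=1-t$. Let $\zeta_e$ be a smooth cutoff of the distance to $\mathsf L_e$, equal to $1$ on $\mathsf L_e$. We take its support so thin that it misses the other vertices and the lines of all edges disjoint from $e$. This is possible because those lines are skew to $\mathsf L_e$. Then
\[
\phi^1=\phi^0+\sum_e\zeta_e(w)\,l_e(w)\,l_e'(w)\,S_e(l_e(w),y,Z)
\]
equals $\phi_e$ over each $\mathsf L_e$ and $\phi_q$ over each $v_q$.

Let $\phi=\Xi(\phi^1)+\kappa/2$, where $\Xi\in C_b^\infty(\R)$ has values in $[-\kappa/2,3]$ and is the identity on $[0,2]$. In the original variables $\|\phi\|_3\le r^{-C}$, and $\phi(\xi_\omega)\le\kappa/4+Cr+\kappa/2\le\kappa$. At a point of $\mathcal Z_\alpha$, the operator $\cL^\alpha$ sees only values over the corresponding line or vertex. Hence $\cL^\alpha\phi\le C$ on $\mathcal Z_\alpha$. Also $\phi=1+\kappa/2$ on $\mathcal Z_*$.

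Both $\phi$ and $\cL^\alpha\phi$ have Lipschitz constant at most $r^{-C}$. Moreover $\dist(\cdot,\mathcal Z_\alpha)^2\le CQ_\alpha$, so for $m$ large,
\[
r^{-C}\dist(\cdot,\mathcal Z_\alpha)\le\kappa/2+r^{-m}Q_\alpha.
\]
The two inequalities on $\R^7$ follow.
\end{proof}

\subsection{Weakly non-degenerate equations: the proof of Theorem \ref{thm:weak}}
We make the scale a coordinate, and write $x=(\varrho,\xi)\in\R\times\R^7$. Fix an even integer $p>m$ and put
\[
\rho(\varrho)=\sin^p(\pi\varrho),\qquad P_\alpha(\varrho,\xi)=\sum_i\sin^2\big(\pi\ell_{\alpha,i}(\varrho,\xi)\big).
\]
The controls are $\cA=\cA_1\cup\{*,0\}$. For $\alpha\in\cA_1$ we use $\cL^\alpha$ and $f^\alpha=-P_\alpha$. Furthermore,
\[
\cL^*=0,\qquad f^*=\rho-P_*,\qquad\cL^0=-\fl,\qquad f^0=-K_0.
\]
The integers $\lambda$ and $K_0$ will be large and independent of $\omega$. Parts (a) and (b) of the theorem are clear. Let $x_\omega=(r,\xi_\omega)$ and $\rho_r=\rho(r)$. For large $n$ we have $\rho_r\le r^m$.
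\smallskip

\noindent1) \emph{The case $\omega\in\mathscr E$.} Use the control of Proposition \ref{prop:core}(a), and then $*$ forever. No penalty is paid. By Proposition \ref{prop:std}(a), for large $n$,
\[
u(x_\omega)\ge\frac{\rho_r}\lambda\,\E e^{-\lambda\tau}\ge\frac{\rho_r}{2\lambda}.
\]

\noindent2) \emph{The case $\omega\notin\mathscr E$.} For $K_0$ large, $\rho/\lambda$ is a supersolution, so $u\le\rho/\lambda$. Let $\varsigma=\sin^2\pi(\varrho-r)$. Fix $a>0$ so small that $|\ell_{\alpha,i}(r,\xi)|\le\frac12$ for $|\xi|\le a$ and large $n$. Then $P_\alpha(r,\xi)\ge4Q_\alpha(\xi)$ for $|\xi|\le a$. Since $|\sin|$ is subadditive, there is a constant $B$ such that
\[
\rho\le2\rho_r+B\varsigma\quad\text{everywhere},\qquad P_\alpha\ge2Q_\alpha-B\varsigma\quad\text{for }|\xi|\le a.
\]
Let $0\le\Theta(\xi)\le2$ be smooth, with $\Theta=0$ for $|\xi|\le a/2$ and $\Theta=2$ for $|\xi|\ge a$. Define
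\[
\Psi=\frac{\rho_r}\lambda(2\phi+\Theta+\kappa)+2B\varsigma.
\]
For $|\xi|\ge a$ we have $\lambda\Psi\ge\rho\ge\lambda u$. Fix $\lambda\ge(2C_1+\max_{\alpha\in\cA_1}\|\cL^\alpha\Theta\|_0)/\kappa$. For $|\xi|<a$ and $\alpha\in\cA_1$, Proposition \ref{prop:core}(b) and $\rho_rr^{-m}\le1$ give
\begin{gather*}
\cL^\alpha\Psi+f^\alpha\le\kappa\rho_r+2Q_\alpha-P_\alpha\le\kappa\rho_r+B\varsigma\le\lambda\Psi,\\
f^*\le2\rho_r-2Q_*+2B\varsigma\le2\rho_r\phi+2B\varsigma\le\lambda\Psi.
\end{gather*}
Finally, $\|\Psi\|_2\le C$ independently of $\omega$, so $\cL^0\Psi+f^0\le0\le\lambda\Psi$ for $K_0$ large. Proposition \ref{prop:std}(b) yields
\[
u(x_\omega)\le\Psi(x_\omega)\le3\kappa\rho_r/\lambda.
\]

\noindent3) \emph{Conclusion.} There is an integer $C_2$ such that $x_\omega$ has at most $C_2n$ binary digits, and such that knowing $u(x_\omega)$ within $\eps=2^{-C_2n}$ distinguishes the two cases. An algorithm of cost $O(\eps^{-c})$ would decide $\mathscr E$ at cost $O(2^{cC_2n})+\poly(n)$, with the finitely many short words stored in a table. For $c$ small this contradicts the choice of $\mathscr E$.\hfill$\square$

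\subsection{Supercritical equations: the proof of Theorem \ref{thm:super}}
It suffices to take $N=8$, since the data may be independent of further variables. The isotropic noise now acts under every control. We shrink the control problem until the noise is felt only in $Z$, and only on the noise edges. An extra coordinate $s$ limits the time during which the reward can be collected.
\smallskip

\noindent1) \emph{The equation.} Let $\nu=r^j$, where $j$ is a large fixed integer such that
\[
R=\nu^{2/(1-\sigma)}\qquad\text{and}\qquad R_Z=\nu^{1/\sigma}R
\]
are powers of $2$ and $\nu r^{-m}\to0$. Then $R^{-\sigma}=\nu^2/R$ and $R_Z^{-\sigma}=\nu/R$. Write $x=\Gamma(\xi,s)$, where $\Gamma$ multiplies $Z$ by $R_Z$ and the other seven coordinates by $R$.

Add two controls $*$ and $\dagger$, with $\cL^*=\cL^\dagger=\partial_s$ and $a^*=a^\dagger=0$. Let $\mu_\alpha=\nu/R$ for noise edges and $\mu_\alpha=1/R$ for all other controls. In \eqref{model} we use the drifts $\tilde b^\alpha=\mu_\alpha\Gamma b^\alpha$, where $b^\alpha\in\Z^8$ is the drift of $\cL^\alpha$. They are bounded independently of $n$.

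The one-dimensional marginals of the L\'evy measure of $-\fl$ are the L\'evy measure of $\cJ$. Dropping the other seven components of a jump $z$ changes a function $\psi(\xi,s)$ by at most $2\|\psi\|_1\min(1,|z|/R)$. Since $\sigma<1$, integration gives
\[
-(-\Delta_x)^{\sigma/2}\psi=R_Z^{-\sigma}\cJ\psi+O(R^{-\sigma}\|\psi\|_1).
\]
Also $|\cJ\psi|\le C\|\psi\|_1$. Therefore, for every control,
\begin{equation}\label{scale}
\tilde b^\alpha\cdot D_x\psi-(-\Delta_x)^{\sigma/2}\psi=\mu_\alpha\big(\cL^\alpha\psi+O(\nu\|\psi\|_1)\big).
\end{equation}

Let $P_\alpha=\sum_iR_i^{-2}\sin^2(\pi R_i\ell_{\alpha,i}(r,\xi))$, where $R_i=R_Z$ for the form $Z$ and $R_i=R$ otherwise. Then $P_\alpha\le\pi^2Q_\alpha$ everywhere, and $P_\alpha\ge4Q_\alpha$ for $|\xi|\le1$. Let $\varpi=1-R^{-2}\sin^2(\pi x_8)$. With a constant $C_3\ge1$ to be chosen, define
\[
f^\alpha=-\mu_\alpha(C_3+r^{-m}P_\alpha)\ \ (\alpha\in\cA_1),\qquad f^*=R^{-1}(\varpi-r^{-m}P_*),\qquad f^\dagger=0.
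\]
These are trigonometric polynomials in $x$ of bounded degree, with coefficients of size $2^{O(n)}$. Let $x_\omega=\Gamma(\xi_\omega,0)$.
\smallskip

\noindent2) \emph{The case $\omega\in\mathscr E$.} The state satisfies $dx_t=\tilde b^{\alpha_t}dt+d\mathbf X_t$, where $\mathbf X$ is isotropic $\sigma$-stable. Call $\int\mu_{\alpha_t}dt$ the \emph{model time}. On noise edges, the increments of $\mathbf X^7/R_Z$ in model time are those of $X$. We use them to run the control of Proposition \ref{prop:core}(a). We then use $*$ for model time $\frac18$, and then $\dagger$ forever. This defines a model path in the variables $(\xi,s)$.

We switch to $\dagger$ early if the model time reaches $1$ before $\tau$, or if $\Gamma^{-1}x_t$ deviates from the model path by more than $\nu^{1/(2\sigma)}$. Before $\dagger$ is used, the real time elapsed is at most $2R/\nu$, of which at most $2R$ is spent off the noise edges. The deviation consists of $\mathbf X^i/R$ for $i\ne7$, and of the increments of $\mathbf X^7/R_Z$ off the noise edges. By scaling and the strong Markov property, each component is a standard stable process run for time at most $2\nu$. By the maximal inequality for stable processes, an early switch has probability at most $C\nu^{1/2}+C_1r^{1/6}$.

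Before the switch, $r^{-m}P_{\alpha_t}\le Cr^{-m}\nu^{1/\sigma}\to0$. The expected loss under the controls in $\cA_1$ is therefore at most $(C_3+1)\E\min(\tau,1)\to0$. Under $*$ we have $\varpi\ge1-\pi^2s^2\ge\frac34$, and the discount factor tends to $1$. Proposition \ref{prop:std}(a) gives, for large $n$,
\[
u(x_\omega)\ge\tfrac3{32}-o(1)\ge\tfrac1{16}.
\]

\noindent3) \emph{A global bound.} Note that $\varpi>0$ only where $\dist(x_8,\Z)<R/2$. Fix a smooth $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\chi_R$ be the periodization of $R^{-1}\chi(x_8/R)$, and let $\bar u(x_8)\ge0$ be the periodic solution of
\[
\lambda\bar u-\bar u'+(-\partial_8^2)^{\sigma/2}\bar u=\chi_R.
\]
Then $\bar u(x_8)=\int_0^1\mathcal K(z)\chi_R(x_8+z)\,dz$ for a kernel $\mathcal K$. Comparing Fourier coefficients with those for the operator $\lambda-\partial_8$, we find for $\lambda\ge1$ and $0<z<1$,
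\[
\Big|\mathcal K(z)-\frac{e^{-\lambda z}}{1-e^{-\lambda}}\Big|\le\sum_{\zeta\in2\pi\Z}\frac{|\zeta|^\sigma}{\lambda^2+\zeta^2}\le C\lambda^{\sigma-1}.
\]
Fix $\lambda$ so large that $|\mathcal K|\le2$ on $(0,1)$ and $\mathcal K\le\kappa/2$ on $(\frac12,1)$. Then $\bar u\le4$, $|\bar u'|\le C/R$, and $\bar u\le\kappa$ for $2R\le x_8\le3R$.

The function $\bar u$ is a supersolution. For $*$ and $\dagger$ this holds because $f^*,f^\dagger\le\chi_R$. For $\alpha\in\cA_1$ it holds because $|\fl\bar u|\le CR^{-\sigma}\le\mu_\alpha$. We conclude that
\begin{equation}\label{global}
u\le4\quad\text{everywhere},\qquad u\le\kappa\quad\text{for }2\le s\le3.
\end{equation}

\noindent4) \emph{The case $\omega\notin\mathscr E$.} Fix functions in $C_b^\infty$ as follows:
\begin{itemize}
\item $0\le\Theta(\xi)\le4$, with $\Theta=0$ for $|\xi|\le\frac12$ and $\Theta=4$ for $|\xi|\ge1$;
\item $0\le\Omega(s)\le2$ is nonincreasing, with $\Omega'\le-1$ on $[-\frac12,\frac12]$;
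\item $\Omega_1(s)\ge\kappa$, with $\Omega_1\ge4$ outside $(-2,3)$, $\Omega_1'\le-\kappa$ on $[-2,2]$, and $\Omega_1(0)=4\kappa$.
\end{itemize}
Let $\Psi=\Omega(s)\phi(\xi)+\Theta(\xi)+\Omega_1(s)$ and $\mathcal O=\{|\xi|<1,\ |s|<2\}$. By \eqref{global}, $u\le\Psi$ outside $\mathcal O$. Since $\|\Psi\|_1\le Cr^{-m}$, the error term in \eqref{scale} is at most $\kappa$ for large $n$. As $\lambda\Psi\ge0$, it suffices to check that
\[
\cL^\alpha\Psi+\kappa+f^\alpha/\mu_\alpha\le0\qquad\text{in }\mathcal O.
\]
For $\alpha\in\cA_1$ we have $\cL^\alpha\Psi\le2C_1+2r^{-m}Q_\alpha+\|\cL^\alpha\Theta\|_0$, so this holds for a fixed large $C_3$. For $\dagger$, and for $*$ where $\varpi\le0$, it follows from $\partial_s\Psi\le-\kappa$. Where $\varpi>0$ we have $|s|<\frac12$, and
\[
\partial_s\Psi+\kappa\le-\phi\le-1+r^{-m}Q_*\le-Rf^*.
\]
Proposition \ref{prop:std}(b) gives $u(x_\omega)\le6\kappa<\frac1{32}$.
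\smallskip

\noindent5) \emph{Conclusion.} Multiply all $f^\alpha$ by $2^{-Cn}$, so that their coefficients are bounded by $1$. This multiplies $u$ by the same factor. The data can be evaluated to $n'$ digits at cost $\poly(n+n')$. For a fixed integer $C_4$, the point $x_\omega$ has at most $C_4n$ digits, and $u(x_\omega)$ within $\eps=2^{-C_4n}$ decides whether $\omega\in\mathscr E$. An algorithm of cost $O(\eps^{-c})$, with its requests for data simulated, would decide $\mathscr E$ at cost $O(2^{Ccn})\poly(n)$. This is impossible for $c$ small.\hfill$\square$

\section{Remaining cases}\label{sec:rest}

Theorem \ref{thm:upper} rests on the nonlinearity becoming negligible at small scales, which keeps the number of sweeps bounded. The barriers rest on the controller being able to make many steps at a small scale without being disturbed by the noise.

Neither mechanism applies to \eqref{model} with $\sigma=1$, to the obstacle problem for a single non-degenerate operator, or to uniformly elliptic equations whose leading parts are not proportional. We do not know whether these problems admit methods of arbitrary order for all smooth data. We also do not know the smallest dimension in which the barriers hold.

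\end{document}
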